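\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\dH}{\partial\mathscr{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\HI}{H_{\mathrm{IBC}}}
\newcommand{\Hmin}{H_{\min}}
\newcommand{\Hmax}{H_{\max}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rg}{rg}
\setlist[enumerate]{font=\normalfont}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
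\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{sett}[thm]{Abstract Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp criterion for interior-boundary conditions]{A sharp self-adjointness criterion for hierarchies of interior-boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interior-boundary conditions couple a sequence of boundary value problems, one for each particle number. The abstract self-adjointness theorem of Binz and Lampart requires estimates that are uniform along this sequence. We replace uniformity by the divergence of an explicit series, determine the domain of self-adjointness, and show that the condition on the series is optimal. As an application, we prove that their polaron model is essentially self-adjoint for all Robin parameters, including the attractive ones that they left open. In the attractive case the operator is not closed on its original domain, and the spectrum of its closure is the real line.
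\end{abstract}

\maketitle

\section{Introduction}

A quantum system with a variable number of particles is described by a sequence of wave functions $f_n\in\H_n$. If particles are created and annihilated at a point, its Hamiltonian can be defined by a hierarchy of boundary value problems,
\begin{equation}\label{eq:intro}
 (Hf)_n=\hL f_n+I\Gamma_1f_{n+1},\qquad \Gamma_0f_{n+1}=I^*f_n .
\end{equation}
Here $\hL$ is a differential operator, $\Gamma_0$ and $\Gamma_1$ are boundary values, and $I$ identifies the boundary of one sector with the interior of the sector below. The second equation is an interior-boundary condition (IBC) in the sense of Teufel and Tumulka~\cite{TT}.

An instructive example is a particle on the line, at position $x$, coupled to a field of immobile bosons with number operator $N$. Its formal Hamiltonian is
\begin{equation}\label{eq:formal}
 -\partial_x^2+N-c\,a^*(x)a(x)+a^*(x)+a(x),\qquad c\in\R .
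\end{equation}
Binz and Lampart~\cite[Sect.~5]{BL} realised it by an IBC of Robin type and proved self-adjointness for $c\le0$. They left open the attractive case $c>0$. There the number-preserving part has energies of order $-n^2$ in the $n$-th sector, so no spectral parameter is far from the spectrum in all sectors at once.

The result for $c\le 0$ comes from their main theorem on Robin-type conditions~\cite[Thm.~3.12]{BL}. Let $L$ be the operator $\hL$ with the condition $\Gamma_0f=0$, and let $G_\lambda$ and $T_\lambda$ be the associated Dirichlet and Dirichlet-to-Neumann operators. The theorem gives self-adjointness of $H$ if $L$ is self-adjoint, $K=1-G_\lambda I^*$ is invertible, and
\begin{equation}\label{eq:BLbound}
 \|IT_\lambda I^*f\|\le a\|K^*LKf\|+b\|f\|,\qquad a<1,
\end{equation}
where the last two conditions are imposed at $\lambda$ and at $\bar\lambda$. In a hierarchy, $\lambda$ and $b$ have to be the same for all particle numbers.

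In this article we let both grow with $n$ like a slowly varying sequence $\omega_n$. Let $g_n$ bound the norm of $G_{\lambda_n}I^*\colon\H_{n-1}\to\H_n$. We show that $H$ is essentially self-adjoint, and give the domain of its closure, if
\begin{equation}\label{eq:series}
 \sum_n\frac1{\omega_ng_n}=\infty,\qquad\text{or if}\quad H\ge-C\kappa(N)\quad\text{and}\quad\sum_n\frac1{\sqrt{\kappa_n\omega_ng_n}}=\infty
\end{equation}
(Theorem~\ref{thm:main}). Thus $\omega_ng_n$ may grow like $n$ in general, and like $n^2$ if $H$ is bounded below. The theorem of Binz and Lampart is the case of bounded $\omega_n$. The criterion is optimal: for \emph{every} choice of $\omega$, $g$, $\kappa$ for which both series converge there is a counterexample (Theorem~\ref{thm:sharp}). The attractive model~\eqref{eq:formal} has $\omega_n\sim n^2$ and $g_n\sim 1/n$, and is just covered. We also show that the conclusion of~\cite[Thm.~3.12]{BL} fails for this model, so that the passage to the closure is necessary (Theorem~\ref{thm:polaron}).

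The parametrisation of the domain by $K^{-1}$ goes back to Lampart and Schmidt~\cite{LS}, and we use it in the form given in~\cite{BL}. Posilicano~\cite{Pos20,Pos23} obtained abstract self-adjointness results and Kre\u{\i}n formulas for $H+A^*+A$, also under relative bounds that are uniform in the particle number. For Jacobi matrices with off-diagonal entries $\omega_ng_n$, the first condition in~\eqref{eq:series} is Carleman's test~\cite[Ch.~VII]{Ber}. The second is of the type introduced by Sears~\cite{Sears} for differential operators, see also~\cite{BMS,Mil}. For bounded $\kappa$ it corresponds to the theorems of Wouk and of Glazman, Povzner and Wienholtz, see~\cite{KMN}. Falconi~\cite{Fal} used a Carleman-type argument on Fock space for interactions that are defined on vectors with finitely many particles. Adding a growing weight to obtain a comparison operator is an idea familiar from Faris and Lavine~\cite{FL}.

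These criteria do not apply directly to~\eqref{eq:intro}, because cutting off the particle number destroys the boundary condition. In the applications the domain contains no non-zero vector with finitely many particles. We therefore localise $Kf$ instead of $f$, and control the resulting tails.

Section~\ref{sect:frame} sets up the framework and Section~\ref{sect:sa} contains the criterion. Its optimality is proved in Section~\ref{sect:sharp}. In Section~\ref{sect:app} we treat the model~\eqref{eq:formal} for the whole range of Robin parameters, as well as position-dependent coefficients.

\section{Abstract Framework for Hierarchies}\label{sect:frame}

In this section we describe the hierarchies to be studied and relate them to the setting of~\cite{BL}.

\begin{nota}
Scalar products are antilinear in the first argument, and $R(\lambda,L)=(\lambda-L)^{-1}$. A \emph{weight} is a non-decreasing sequence $(\omega_n)_{n\ge0}$ with $\omega_0\ge1$ and $\omega_{n+1}/\omega_n\to1$.
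\end{nota}

\begin{sett}\label{sett}
A \emph{hierarchy} consists of the following objects, for each $n\ge0$:
\begin{enumerate}[(i)]
\item Hilbert spaces $\H_n$ and $\dH_n$, which may be zero;
\item a subspace $\D_n\subset\H_n$ and linear maps $\hL\colon\D_n\to\H_n$ and $\Gamma_0,\Gamma_1\colon\D_n\to\dH_n$ with
\begin{equation}\label{eq:green}
 \langle\hL f,h\rangle-\langle f,\hL h\rangle=\langle\Gamma_0f,\Gamma_1h\rangle-\langle\Gamma_1f,\Gamma_0h\rangle ;
\end{equation}
\item operators $I_n\colon\dH_n\to\H_{n-1}$ for $n\ge1$ and $I_0\colon\dH_0\to\H_0$, with $\sup_n\|I_n\|<\infty$.
\end{enumerate}
We assume that $L_n:=\hL|_{\D_n\cap\ker\Gamma_0}$ is self-adjoint in $\H_n$ and that $\Gamma_1$ is $L_n$-bounded. No uniformity in $n$ is required.
\end{sett}

We set $\H=\bigoplus\H_n$, $L=\bigoplus L_n$ and $I\varphi=\sum_nI_n\varphi_n$. We write $P_n$ for the projection onto $\H_n$, and $N=\sum nP_n$. Operators that are diagonal, or couple only neighbouring sectors, will also be applied to sequences that are not square summable.

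\begin{defn}
A sequence $f=(f_n)$ is \emph{admissible} if $f_n\in\D_n$ for all $n$ and $\Gamma_0f=I^*f$. For such a sequence we set $\sH f:=\hL f+I\Gamma_1f$. The operator $\HI$ is the restriction of $\sH$ to
\[
 D(\HI):=\{f\text{ admissible}: f,\ \hL f,\ I\Gamma_1f\in\H\}.
\]
\end{defn}

\begin{exa}\label{exa:BL}
In the usual hierarchies $\dH_0=\{0\}$. We allow the bottom sector to couple to itself so that every system of~\cite[Sect.~3]{BL}, graded or not, is a hierarchy with the single sector $n=0$. In the notation of that article, take $\hL=L_m$, $\D_0=D(L_m)\cap D(A_m)$ and
\begin{equation}\label{eq:params}
 \Gamma_0=\alpha A_m+\beta B,\quad\Gamma_1=\gamma A_m+\delta B,\qquad\bar\alpha\gamma,\ \bar\beta\delta\in\R,\quad\beta\bar\gamma-\bar\alpha\delta=1.
\end{equation}
Then~\eqref{eq:green} follows from~\cite[Lem.~3.3]{BL}, and we have $L_0=L_{\alpha,\beta}$ and $\HI=H^{\alpha,\beta}_{\mathrm{IBC}}$. If $L_{\alpha,\beta}$ is self-adjoint, then $\Gamma_1$ is $L_{\alpha,\beta}$-bounded by~\cite[Prop.~3.9(i)]{BL}.
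\end{exa}

For $\lambda\in\rho(L_n)$, the Dirichlet operator of the $n$-th sector is $G_\lambda:=(\Gamma_1R(\bar\lambda,L_n))^*\in\mathcal L(\dH_n,\H_n)$. Its basic properties are standard.

\begin{prop}\label{prop:sector}
Let $\lambda\in\rho(L_n)$.
\begin{enumerate}[(i)]
\item For $v\in D(L_n)$ we have $\Gamma_1v=G_\lambda^*(\bar\lambda-L_n)v$.
\item For $\varphi\in\Gamma_0\D_n$, the vector $G_\lambda\varphi$ is the unique $h\in\D_n$ with $\hL h=\lambda h$ and $\Gamma_0h=\varphi$.
\item The operator $T_\lambda:=\Gamma_1G_\lambda$, defined on $\Gamma_0\D_n$, satisfies $\Im\langle\varphi,T_\lambda\varphi\rangle=-\Im\lambda\,\|G_\lambda\varphi\|^2$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) is the definition of $G_\lambda$. If $\varphi=\Gamma_0f$, then $h=f-R(\lambda,L_n)(\lambda-\hL)f$ solves the problem in (ii). For any solution $h$ and any $v\in D(L_n)$, \eqref{eq:green} gives $\langle h,(\bar\lambda-L_n)v\rangle=\langle\varphi,\Gamma_1v\rangle$, so $h=G_\lambda\varphi$. For (iii), insert this vector in both arguments of~\eqref{eq:green}.
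\end{proof}

\section{Interior-Boundary Conditions without Uniform Bounds}\label{sect:sa}

In this section we first study symmetry, then compute the adjoint of a minimal operator, and finally decide when that adjoint is symmetric. The hypotheses are those of~\cite[Thm.~3.12]{BL}, with a spectral parameter and a lower-order term that depend on the sector.

\begin{asu}\label{asu}
There are a weight $\omega$, a bounded sequence $g_n>0$, and numbers $\lambda_n\in\rho(L_n)$ with $|\lambda_n|\le\omega_n$, such that the following holds for $\Omega=\bigoplus\omega_n$, $\Lambda=\bigoplus\lambda_n$, $G=\bigoplus G_{\lambda_n}$ and $T=\bigoplus T_{\lambda_n}$.
\begin{enumerate}[(a)]
\item The operators $S_n:=G_{\lambda_n}I_n^*\colon\H_{n-1}\to\H_n$, $n\ge1$, satisfy $\|S_n\|\le g_n$.
\item $K:=1-GI^*$ is invertible in $\mathcal L(\H)$, and $1-G_{\lambda_0}I_0^*$ is invertible in $\mathcal L(\H_0)$.
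\item There are $a<1$ and $b\geq 0$ such that every $f\in D(\Omega)$ with $Kf\in D(L)$ satisfies $(I^*f)_n\in\Gamma_0\D_n$ for all $n$, and
\begin{equation}\label{eq:rel}
 \|ITI^*f\|\le a\|K^*LKf\|+b\|\Omega f\|.
\end{equation}
\end{enumerate}
\end{asu}

If $\dH_0=\{0\}$, then $GI^*$ is a weighted shift, and (b) holds whenever $\limsup g_n<1$.

Let $\H^s$ be the space of sequences with $\|f\|_s:=\|\Omega^sf\|<\infty$. Replacing $\omega_n$ by $\omega_{\max(n,n_0)}$ changes neither these spaces nor the convergence of the series~\eqref{eq:series}, and it preserves Assumption~\ref{asu} with the same constants. By taking $n_0$ large we may thus make
\[
 \eps:=\sup_{n\ge1}\,(\omega_n/\omega_{n-1}-1)
\]
as small as we wish. Up to and including Proposition~\ref{prop:adjoint}, constants denoted by $C$ do not depend on $n_0$ once $\eps$ is small.

\subsection{Symmetry}

We begin with the mapping properties of $K$.

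\begin{lem}\label{lem:K}
\begin{enumerate}[(i)]
\item $K$ is a bijection of the space of all sequences, and $(K^{-1}v)_k$ depends only on $v_0,\dots,v_k$. There is $q<1$ with
\begin{equation}\label{eq:decay}
 \|S_k\cdots S_{n+1}\|\le Cq^{k-n},\qquad k\ge n.
\end{equation}
For every weight $\kappa$, the operator $K^{-1}$ is bounded on $D(\kappa(N)^{1/2})$.
\item We have $\|\Omega K\Omega^{-1}-K\|\le C\eps$ and $\|\Omega^{it}K\Omega^{-it}-K\|\le C\min(1,\eps|t|)$ for $t\in\R$. For small $\eps$, $K$ is an isomorphism of $\H^0$ and of $\H^1$, and $K^*$ is an isomorphism of $\H^0$ and of $\H^{-1}$, with bounds independent of $n_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $K=K_d-S$, where $S$ is the shift with entries $S_n$. The diagonal part $K_d$ is invertible and equals the identity outside $\H_0$. Hence $(K_d-\tau S)f=v$ has a unique solution, found recursively, and the $(k,n)$ block of the solution operator is $\tau^{k-n}S_k\cdots S_{n+1}K_d^{-1}$ for $k\ge n$. By (b), $K_d-\tau S$ is invertible in $\mathcal L(\H)$ for some $\tau>1$. This gives~\eqref{eq:decay} with $q=1/\tau$. The last claim in (i) follows from Schur's test, since $\kappa_k/\kappa_n=O(q^{-(k-n)})$ uniformly in $k\geq n$.

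Conjugation by $\Omega^z$ multiplies $S_n$ by $(\omega_n/\omega_{n-1})^z$, which gives the estimates in (ii). The remaining claims follow from a Neumann series and duality.
\end{proof}

For $s\in\{0,1\}$ we define
\begin{align*}
 \E_s&:=\{f\in\H^s: f\text{ admissible},\ \hL f\in\H^{s-1}\},\\
 \F_s&:=\{v\in\H^s: v_n\in D(L_n)\text{ for all }n,\ Lv\in\H^{s-1}\}.
\end{align*}
Note that $\F_1=D(\Omega)\cap D(L)$. The next lemma is a version of~\cite[Lem.~3.10]{BL} and of the identity in the proof of~\cite[Lem.~3.11]{BL}.

\begin{lem}\label{lem:dec}
$K$ maps $\E_s$ bijectively onto $\F_s$. On $\E_s$ we have
\begin{equation}\label{eq:dec}
 \sH=X+V+E,\qquad X:=K^*LK,\quad V:=ITI^*,\quad E:=\Lambda(1-K)+(1-K^*)\bar\Lambda K.
\end{equation}
Moreover $\|Ef\|_{s-1}\le C\|f\|_s$, and $(Vf)_n$ depends only on $f_n$.
\end{lem}
\begin{proof}
Let $f$ be admissible and $v=Kf$. By Proposition~\ref{prop:sector} we have $v_n\in D(L_n)$ and
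\[
 \hL f=Lv+\Lambda(1-K)f,\qquad I\Gamma_1f=(1-K^*)(\bar\Lambda-L)v+Vf.
\]
The sum of these equations is~\eqref{eq:dec}, and the first one shows that $K\E_s\subset\F_s$.

Conversely, let $v\in\F_s$ and $f=K^{-1}v$. The first $n+1$ components of $f$ are those of $K^{-1}(v_0,\dots,v_n,0,\dots)$, a vector to which (c) applies. So $(I^*f)_n\in\Gamma_0\D_n$ for all $n$. It follows that $f=v+GI^*f$ is admissible, and hence $f\in\E_s$. The bound on $E$ follows from Lemma~\ref{lem:K}. Finally, $V$ is diagonal because $I$ maps each $\dH_n$ into a single sector.
\end{proof}

We equip $\E_s$ with the norm $\|f\|_s+\|Xf\|_{s-1}$. It is equivalent to $\|Kf\|_s+\|LKf\|_{s-1}$, so $\E_s$ is isomorphic to a Hilbert space.

\begin{defn}
The operator $\Hmin$ is the restriction of $\sH$ to $\E_1$. The operator $\Hmax$ is the restriction of $\sH$ to
\[
 D(\Hmax):=\{f\text{ admissible}: f,\ \Omega^{-1}\hL f,\ \sH f\in\H\}.
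\]
\end{defn}

By~\eqref{eq:rel} and~\eqref{eq:dec}, $\sH$ maps $\E_1$ to $\H$. Thus $\Hmin\subset\HI\subset\Hmax$, and $\E_1=K^{-1}\F_1$ is dense in $\H$. The failure of symmetry is measured by the flux into the $n$-th sector,
\[
 J_n(f,h):=\langle\Gamma_1f_n,\Gamma_0h_n\rangle-\langle\Gamma_0f_n,\Gamma_1h_n\rangle=\langle f_n,\hL h_n\rangle-\langle\hL f_n,h_n\rangle .
\]

\begin{lem}\label{lem:green}
For admissible $f,h$ and $n\ge1$,
\begin{equation}\label{eq:flux}
 \sum_{k<n}\Big(\langle(\sH f)_k,h_k\rangle-\langle f_k,(\sH h)_k\rangle\Big)=J_n(f,h).
\end{equation}
In particular $\HI$ is symmetric, and $\langle\sH f,h\rangle=\langle f,\sH h\rangle$ if $f\in\E_1$, $h\in\E_0$ and $\sH h\in\H^{-1}$.
\end{lem}
\begin{proof}
The terms with $\hL$ contribute $-\sum_{k<n}J_k$. By the boundary condition, $\sum_{k<n}\langle(I\Gamma_1f)_k,h_k\rangle=\sum_{k\le n}\langle\Gamma_1f_k,\Gamma_0h_k\rangle$, so the terms with $I\Gamma_1$ contribute $\sum_{k\le n}J_k$. In the two special cases, the second expression for $J_n$ is summable and therefore tends to zero.
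\end{proof}

\subsection{The adjoint}

To compute the adjoint we need~\eqref{eq:rel} in the weaker norm $\|\cdot\|_{-1}$. No additional hypothesis is required for this, because $VK^{-1}$ is triangular.

\begin{lem}\label{lem:weighted}
Let $a<a'<1$. If $\eps$ is small, then for $s\in\{0,1\}$ and $f\in\E_s$
\[
 \|Vf\|_{s-1}\le a'\|Xf\|_{s-1}+C\|f\|_s .
\]
In particular, $\sH\colon\E_s\to\H^{s-1}$ is bounded.
\end{lem}
\begin{proof}
For $s=1$ this is~\eqref{eq:rel}. With $Y:=VK^{-1}$, that estimate gives
\begin{equation}\label{eq:Y}
 \|Yw\|\le a\|K^*Lw\|+C\|\Omega w\|,\qquad w\in\F_1.
\end{equation}
Now let $f\in\E_0$ and $w:=\Omega^{-1}Kf\in\F_1$. Let $\nu$ be the probability measure $dt/\pi(1+t^2)$ on $\R$, whose Fourier transform is $e^{-|\cdot|}$. Since $\omega$ is non-decreasing, we have $\omega_n/\omega_k=\int(\omega_k/\omega_n)^{it}\,d\nu(t)$ for $n\le k$. Since $Y$ is lower triangular,
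\[
 (\Omega^{-1}Vf)_k=\sum_{n\le k}\frac{\omega_n}{\omega_k}(YP_nw)_k=\int(\Omega^{it}Y\Omega^{-it}w)_k\,d\nu(t).
\]
Minkowski's inequality and~\eqref{eq:Y} yield
\[
 \|Vf\|_{-1}\le a\int\|\Omega^{it}K^*\Omega^{-it}Lw\|\,d\nu(t)+C\|f\|.
\]
By Lemma~\ref{lem:K}(ii), the integrand differs from $\|\Omega^{-1}K^*\Omega Lw\|=\|Xf\|_{-1}$ by at most $C(\eps+\min(1,\eps|t|))\|Lw\|$, and $\|Lw\|\le C\|Xf\|_{-1}$. The claim follows since $\int\min(1,\eps|t|)\,d\nu\to0$ as $\eps\to0$.
\end{proof}

\begin{prop}\label{prop:adjoint}
Let $\eps$ be small and let $t\in\R$ have large modulus. Then $\sH+it\Omega\colon\E_s\to\H^{s-1}$ is bijective for $s\in\{0,1\}$. Moreover, $\Hmin^*=\Hmax$.
\end{prop}
\begin{proof}
For $\tau\in[0,1]$ consider the bounded operators from $\E_s$ to $\H^{s-1}$ given by
\[
 Z_\tau:=X+\tau(V+E)+it\big(\tau\Omega+(1-\tau)K^*\Omega K\big).
\]
The operator $Z_0=K^*(L+it\Omega)K$ is bijective, and $Z_1=\sH+it\Omega$. By the method of continuity it suffices to bound $Z_\tau$ from below, uniformly in $\tau$.

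Set $[f,y]:=\langle\Omega^sf,\Omega^{s-1}y\rangle$. Lemma~\ref{lem:K}(ii) gives
\[
 \big|[f,K^*y]-[Kf,y]\big|\le C\eps\|f\|_s\|y\|_{s-1}.
\]
Since $[Kf,LKf]$ is real and $[Kf,\Omega Kf]=\|Kf\|_s^2$, we obtain for small $\eps$
\[
 |\Im[f,Xf]|\le C\eps\|f\|_s\|Xf\|_{s-1},\qquad\Re[f,K^*\Omega Kf]\ge\eta\|f\|_s^2,
\]
with $\eta\in(0,1]$ independent of $n_0$. Proposition~\ref{prop:sector}(iii) shows that $|\Im\langle f_n,(Vf)_n\rangle|\le C\omega_n\|f_n\|^2$, so $|\Im[f,(V+E)f]|\le C\|f\|_s^2$. Taking the imaginary part of $[f,Z_\tau f]$, we find
\[
 (\eta|t|-C)\|f\|_s\le\|Z_\tau f\|_{s-1}+C\eps\|Xf\|_{s-1}.
\]
On the other hand, for $|t|\ge1$, Lemma~\ref{lem:weighted} gives
\[
 (1-a')\|Xf\|_{s-1}\le\|Z_\tau f\|_{s-1}+C|t|\,\|f\|_s .
\]
Choose first $\eps$ with $C^2\eps\le(1-a')\eta/2$, and then $|t|$ large. The two inequalities combine to the required lower bound.

By Lemma~\ref{lem:green} we have $\Hmax\subset\Hmin^*$. Conversely, let $u\in D(\Hmin^*)$. There is $f\in\E_0$ with $(\sH-it\Omega)f=\Hmin^*u-it\Omega u$, because the right hand side is in $\H^{-1}$. For all $h\in\E_1$, Lemma~\ref{lem:green} gives
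\[
 \langle(\sH+it\Omega)h,f\rangle=\langle h,\Hmin^*u-it\Omega u\rangle=\langle(\sH+it\Omega)h,u\rangle .
\]
As $(\sH+it\Omega)\E_1=\H$, we conclude that $u=f\in\E_0$ and $\sH u=\Hmin^*u\in\H$.
\end{proof}

\subsection{Self-adjointness}

From now on $n_0$ is fixed, and we write
\[
 c_n:=\omega_ng_n .
\]
Let $u\in D(\Hmax)$ and $v=Ku\in\F_0$. We decompose $u$ into pieces that satisfy the boundary condition, by setting
\[
 u^{(n)}:=K^{-1}P_nv\in\E_1,\qquad Q_{nk}:=\langle u^{(n)},\sH u^{(k)}\rangle,\qquad y_n:=\|v_n\|+\omega_n^{-1}\|L_nv_n\|.
\]
Then $u=\sum_nu^{(n)}$ in $\H$, the matrix $Q$ is Hermitian, and $y\in\ell^2$. The next lemma shows that $Q$ behaves like a Jacobi matrix with off-diagonal entries of size $c_n$.

\begin{lem}\label{lem:Q}
For $n<k$ we have
\begin{equation}\label{eq:Q}
 |Q_{nk}|\le Cq^{(k-n)/2}\,y_ny_k\min_{n<j\le k}c_j .
\end{equation}
The row sums $\sigma_n:=\sum_kQ_{nk}$ are absolutely summable, and
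\begin{equation}\label{eq:F}
 F_j:=\sum_{n<j\le k}\Im Q_{nk}\longrightarrow\Im\langle u,\Hmax u\rangle\qquad(j\to\infty).
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:weighted}, $\|\sH u^{(k)}\|\le C\omega_ky_k$. Since $u^{(k)}$ vanishes below the $k$-th sector, $\sH u^{(k)}$ vanishes below the sector $k-1$. Its component in that sector is $I_k\Gamma_1v_k=S_k^*(\bar\lambda_k-L_k)v_k$, which has norm at most $g_k\omega_ky_k$. The part of $u^{(n)}$ in the sectors $k,k+1,\dots$ is $K^{-1}S_ku^{(n)}_{k-1}$, which has norm at most $Cg_k\|u^{(n)}_{k-1}\|$. Hence
\[
 |Q_{nk}|\le Cg_k\omega_k\,y_k\|u^{(n)}_{k-1}\|\le Cg_k\omega_k\|S_{k-1}\cdots S_{n+1}\|\,y_ny_k .
\]
Let $n<j\le k$. If $j<k$, estimate $S_j$ by $g_j$ and apply~\eqref{eq:decay} to the factors on either side of it. If $j=k$, apply~\eqref{eq:decay} directly. In both cases $g_k\|S_{k-1}\cdots S_{n+1}\|\le Cq^{k-n}g_j$. Together with $\omega_k\le Cq^{-(k-n)/2}\omega_j$, this proves~\eqref{eq:Q}.

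Next, $\sigma_n=\langle\sH u^{(n)},u\rangle=\langle v_n,((K^*)^{-1}\Hmax u)_n\rangle$. This sequence is absolutely summable, with sum $\langle u,\Hmax u\rangle$. Since $Q$ is Hermitian, $F_j=\sum_{n<j}\Im\sigma_n$, which gives~\eqref{eq:F}.
\end{proof}

To make use of a lower bound on $\Hmin$, we will multiply $v$ by a complex cut-off function that sweeps out a large area in the plane.

\begin{lem}\label{lem:curve}
Let $\ell_j>0$ and $1\ge r_0\ge r_1\ge\dots>0$ satisfy $\sum_{j\ge1}\ell_j^2<\infty$ and $\sum_{j\ge1}\ell_jr_j=\infty$. For every $M>0$ there is a finitely supported sequence $(\zeta_j)_{j\geq0}$ in $\C$ with
\[
 |\zeta_j|\le r_j,\qquad|\zeta_j-\zeta_{j-1}|\le2\ell_j,\qquad s_j:=\Im(\bar\zeta_{j-1}\zeta_j)\ge0,\qquad\sum_js_j\ge M.
\]
\end{lem}
\begin{proof}
Let $d_0=0$ and $d_j=\ell_1+\dots+\ell_j$, so that $d_j\to\infty$. Given $R>1$, let $r(x)=r_j$ for $x\in[d_{j-1},d_j)$ with $x<R$, and $r(x)=0$ for $x\ge R$. The function $\rho(x)=\int_x^{x+1}r$ is non-increasing and $1$-Lipschitz, and $r(x+1)\le\rho(x)\le r(x)$. Set
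\[
 \rho_j=\rho(d_j),\qquad\vartheta_j=\min(1,\ell_j/\rho_j),\qquad\zeta_j=\rho_je^{i(\vartheta_1+\dots+\vartheta_j)},
\]
with $\vartheta_j=1$ if $\rho_j=0$. The first three properties are immediate. Since $\rho_j<\ell_j$ implies $\rho_{j-1}\le2\ell_j$, we have
\[
 s_j\ge\tfrac12\rho_{j-1}\min(\rho_j,\ell_j)\ge\tfrac12\rho_{j-1}\ell_j-\ell_j^2 .
\]
Finally, $\sum_j\rho_{j-1}\ell_j\ge\int_0^\infty\rho\ge\int_1^Rr$, which tends to infinity with $R$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let Assumption~\ref{asu} hold.
\begin{enumerate}[(i)]
\item We have $\Hmin^*=\Hmax$. The operator $\Hmax$ is self-adjoint if and only if $J_n(f,f)\to0$ for all $f\in D(\Hmax)$. In that case $\HI$ is essentially self-adjoint and its closure is $\Hmax$.
\item $\Hmax$ is self-adjoint if
\[
 \sum_{n\ge1}\frac1{\omega_ng_n}=\infty .
\]
\item $\Hmax$ is self-adjoint if there are a weight $\kappa$ and a constant $C$ such that
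\begin{equation}\label{eq:lower}
 \langle f,\Hmin f\rangle\ge-C\sum_n\kappa_n\|f_n\|^2\qquad\text{for all }f\in\E_1,
\end{equation}
and
\[
 \sum_{n\ge1}\frac1{\sqrt{\kappa_n\omega_ng_n}}=\infty .
\]
\end{enumerate}
\end{thm}
\begin{proof}
(i) This follows from Proposition~\ref{prop:adjoint}, formula~\eqref{eq:flux} and $\Hmin\subset\HI\subset\Hmax$.

For the other two parts, let $u\in D(\Hmax)$. By (i) and~\eqref{eq:F} it suffices to show that $\lim F_j=0$.

(ii) By~\eqref{eq:Q},
\[
 \sum_j\frac{|F_j|}{c_j}\le C\sum_{n<k}(k-n)q^{(k-n)/2}y_ny_k<\infty .
\]
Since $\sum1/c_j=\infty$, the limit of $F_j$ is zero.

(iii) By (ii) we may assume that $\sum1/c_j<\infty$. Take $\zeta$ from Lemma~\ref{lem:curve} with $\ell_j=c_j^{-1/2}$ and $r_j=\kappa_j^{-1/2}$, and set $u^\zeta=\sum_n\zeta_nu^{(n)}\in\E_1$. The constants below do not depend on $M$. Lemma~\ref{lem:K}(i) gives $\|\kappa(N)^{1/2}u^\zeta\|\le C\|v\|$, so~\eqref{eq:lower} implies
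\begin{equation}\label{eq:lowerzeta}
 \langle u^\zeta,\sH u^\zeta\rangle\ge-C .
\end{equation}
Using $2\Re(\bar\zeta_n\zeta_k)=|\zeta_n|^2+|\zeta_k|^2-|\zeta_n-\zeta_k|^2$, we can write
\begin{equation}\label{eq:IMS}
 \langle u^\zeta,\sH u^\zeta\rangle=\sum_n|\zeta_n|^2\Re\sigma_n-\sum_{n<k}|\zeta_n-\zeta_k|^2\Re Q_{nk}-2\sum_{n<k}\Im(\bar\zeta_n\zeta_k)\Im Q_{nk}.
\end{equation}
The first sum is bounded by $\sum|\sigma_n|$. For the third we use
\[
 \Im(\bar\zeta_n\zeta_k)-\sum_{n<j\le k}s_j=\sum_{n<j\le k}\Im\big((\bar\zeta_n-\bar\zeta_{j-1})(\zeta_j-\zeta_{j-1})\big).
\]
Both this expression and $|\zeta_n-\zeta_k|^2$ are at most $4(k-n)^2\max_{n<j\le k}c_j^{-1}$ in modulus. By~\eqref{eq:Q}, their total contribution to~\eqref{eq:IMS} is bounded by $C\sum_{n<k}(k-n)^2q^{(k-n)/2}y_ny_k<\infty$. Consequently
\[
 \Big|\langle u^\zeta,\sH u^\zeta\rangle+2\sum_js_jF_j\Big|\le C,
\]
and~\eqref{eq:lowerzeta} gives $\sum_js_jF_j\le C$. The same argument for $\bar\zeta$ gives $\sum_js_jF_j\ge-C$. Since $0\le s_j\le1$ and $\sum s_j\ge M$ with $M$ arbitrary, the limit of $F_j$ must be zero.
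\end{proof}

\begin{cor}\label{cor:BL}
If Assumption~\ref{asu} holds with a bounded weight, then $\HI$ is self-adjoint. This contains the self-adjointness statement of~\cite[Thm.~3.12]{BL}, whose hypotheses are needed only at $\lambda$ and not also at $\bar\lambda$.
\end{cor}
\begin{proof}
For a bounded weight $\E_0=\E_1$, so $\Hmin=\Hmax=\Hmin^*$. In Example~\ref{exa:BL}, the relative bound of~\cite{BL} is taken with respect to $(1-G_{\bar\lambda}I^*)^*(L-\lambda)K$. For $v\in D(L)$, Proposition~\ref{prop:sector}(i) gives
\[
 (1-G_{\bar\lambda}I^*)^*(L-\lambda)v=(L-\lambda)v+I\Gamma_1v,\qquad K^*Lv=(L-\bar\lambda)v+I\Gamma_1v+\bar\lambda K^*v.
\]
That operator thus differs from $K^*LK$ by a bounded one, and the relative bound of~\cite{BL} is~\eqref{eq:rel} with a constant weight.
\end{proof}

\begin{rem}
For a single sector, (b) can be weakened to the condition that $\rg K$ has finite codimension, which is automatic if $G_\lambda I^*$ is compact. Indeed, $\rg K$ is then closed, and the compression of a self-adjoint operator to a closed subspace of finite codimension is self-adjoint~\cite{St}. As $K\colon(\ker K)^\perp\to\rg K$ is an isomorphism, $K^*LK$ is self-adjoint. Under (c), formula~\eqref{eq:dec} still holds on $D(\HI)=\{f:Kf\in D(L)\}$, and the Kato--Rellich theorem applies.
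\end{rem}

The resolvent of $\Hmax$ can be computed from finite hierarchies. For $k\ge1$, let $H^{[k]}$ be the IBC operator obtained by discarding all sectors above the $k$-th, and let $P_{\le k}=P_0+\dots+P_k$.

\begin{cor}
The operators $H^{[k]}$ are self-adjoint. If $\Hmax$ is self-adjoint, then $R(z,H^{[k]})P_{\le k}\to R(z,\Hmax)$ strongly for all $z\in\C\setminus\R$.
\end{cor}
\begin{proof}
We mark the objects of the truncated hierarchy by $[k]$. The operator $K^{[k]}$ is triangular with invertible diagonal. If $v=K^{[k]}f\in D(L)$, then $\tilde f:=K^{-1}v\in\E_1$ extends $f$, and
\[
 \|\tilde f\|\le C\|f\|,\qquad\|\tilde f\|_1\le C\omega_k\|f\|,\qquad X^{[k]}f=X\tilde f,\qquad V^{[k]}f=P_{\le k-1}V\tilde f .
\]
So Corollary~\ref{cor:BL} applies to $H^{[k]}$. By Lemma~\ref{lem:weighted}, $\|X\tilde f\|_{-1}\le C(\|H^{[k]}f\|+\|f\|)$ uniformly in $k$.

Let $h\in\H$ and $f^k=R(z,H^{[k]})P_{\le k}h$. The extensions $\tilde f^k$ are bounded in $\E_0$, and $(z-\sH)\tilde f^k$ agrees with $h$ below the $k$-th sector. Every weak limit point $f\in\E_0$ therefore solves $(z-\sH)f=h$, so $f=R(z,\Hmax)h$. Thus $f^k\to f$ weakly in $\H$. The norms converge as well, since $|\Im z|\,\|f^k\|^2=|\Im\langle f^k,h\rangle|\to|\Im\langle f,h\rangle|=|\Im z|\,\|f\|^2$.
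\end{proof}

\section{Optimality of the growth conditions}\label{sect:sharp}

In this section we show that Theorem~\ref{thm:main} is the best possible statement in terms of the sequences $\omega$, $g$ and $\kappa$. We allow $\kappa\equiv\infty$, which means that no lower bound is imposed.

\begin{thm}\label{thm:sharp}
Let $\omega$ be a weight, let $g_n>0$ be bounded, and let $\kappa$ be a weight or $\kappa\equiv\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\HI$ is essentially self-adjoint for every hierarchy that satisfies Assumption~\ref{asu} and, if $\kappa$ is finite, \eqref{eq:lower}, with these sequences.
\item $\displaystyle\sum_{n\ge1}\Big(\frac1{\omega_ng_n}+\frac1{\sqrt{\kappa_n\omega_ng_n}}\Big)=\infty$.
\end{enumerate}
If \textup{(ii)} fails, there is a counterexample with $\dim\dH_n\le1$ and $a=0$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}, (ii) implies (i). Suppose that the series converges. We construct a counterexample by attaching half-lines to a Jacobi matrix.

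\emph{Step 1: The hierarchy.} Fix $\theta\in(0,\frac12]$ with $\theta\sup g_n\le\frac14$. Set $a_0=0$ and $a_n=\theta\omega_ng_n$, and choose $\mu_n\ge1$ with $\mu_n^{-3/2}\le\theta g_n$. Real numbers $b_n$ will be chosen in Step~2. Let $\H_0=\D_0=\C$, $\dH_0=\{0\}$, and $\hL=b_0$ on $\H_0$. For $n\ge1$ let $\H_n=\C\oplus L^2(\R_+)$, $\D_n=\C\oplus H^2(\R_+)$, $\dH_n=\C$, and
\[
 \hL(z,h)=\big(b_nz-a_nh'(0),\,-h''+\mu_n^2h\big),\qquad\Gamma_0(z,h)=h'(0),\qquad\Gamma_1(z,h)=h(0)-a_nz .
\]
Let $I_n$ be the inclusion of $\C$ as the first summand of $\H_{n-1}$. Integration by parts gives~\eqref{eq:green}. The operator $L_n$ is the direct sum of $b_n$ and a shifted Neumann Laplacian, so we are in Setting~\ref{sett}.

Take $\lambda_n=i\omega_n$ and $p_n=(\mu_n^2-\lambda_n)^{1/2}$, so that $\Re p_n\ge\mu_n$. Then
\[
 G_{\lambda_n}1=\Big(\frac{a_n}{b_n-\lambda_n},\,-\frac{e^{-p_nx}}{p_n}\Big),\qquad T_{\lambda_n}=-\frac1{p_n}-\frac{a_n^2}{b_n-\lambda_n}.
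\]
Hence $\|S_n\|\le2\theta g_n\le\min(g_n,\frac12)$ and $|T_{\lambda_n}|\le C\omega_n$. So Assumption~\ref{asu} holds with $a=0$. A sequence $f=(z_n,h_n)_n$ with $f_n\in\D_n$ is admissible if $h_n'(0)=z_{n-1}$, and then
\[
 (\sH f)_n=\big(b_nz_n-a_nz_{n-1}-a_{n+1}z_{n+1}+h_{n+1}(0),\,-h_n''+\mu_n^2h_n\big).
\]

\emph{Step 2: A vector with non-zero flux.} Set $\rho_0=0$, $\rho_n=a_n^{-1}+(a_n\kappa_n)^{-1/2}$ and $r_n=(\rho_n+\rho_{n+1})^{1/2}$. Then $r\in\ell^2$ and $r_{n-1}r_n\ge\rho_n\ge1/a_n$. We can thus define $\vartheta_n\in(0,\pi/2]$ by $a_nr_{n-1}r_n\sin\vartheta_n=1$ for $n\ge1$. Set
\[
 d_n=\frac{a_nr_{n-1}\cos\vartheta_n+a_{n+1}r_{n+1}\cos\vartheta_{n+1}}{r_n},\qquad b_n=d_n+\frac1{\mu_{n+1}},\qquad w_n=r_ne^{i(\vartheta_1+\dots+\vartheta_n)},
\]
where terms containing $a_0$ are zero. The sequence given by $u_0=w_0$ and $u_n=(w_n,-w_{n-1}e^{-\mu_nx}/\mu_n)$ is admissible and lies in $\H$. The second components of $\sH u$ vanish. The first components are
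\[
 d_nw_n-a_nw_{n-1}-a_{n+1}w_{n+1}=\frac{iw_n}{r_n}\big(a_nr_{n-1}\sin\vartheta_n-a_{n+1}r_{n+1}\sin\vartheta_{n+1}\big),
\]
which is zero for $n\ge1$ and equals $-i/r_0$ for $n=0$. Hence $\sH u\in\H$ and $\langle u,\sH u\rangle=-i$.

We claim that $u\in D(\HI^*)$ with $\HI^*u=\sH u$. Let $f=(z_n,h_n)_n\in D(\HI)$, so that $(\Gamma_1f_n)_n\in\ell^2$. From
\[
 \mu_nh_n(0)+z_{n-1}=\int_0^\infty e^{-\mu_nx}(-h_n''+\mu_n^2h_n)\,dx
\]
we see that $(h_n(0))_n\in\ell^2$, and therefore $a_nz_n\to0$. Now
\[
 J_n(f,u)=\overline{\Gamma_1f_n}\,w_{n-1}+\bar z_{n-1}\big(w_{n-1}/\mu_n+a_nw_n\big).
\]
Since $a_n\le C\omega_n$ grows subexponentially, $a_n\le2a_{n-1}$ for infinitely many $n$. Along these indices $J_n(f,u)\to0$, and the claim follows from~\eqref{eq:flux}. So $\HI^*$ is not symmetric, and $\HI$ is not essentially self-adjoint.

\emph{Step 3: The lower bound.} Let $\kappa$ be finite and $f\in\E_1$. The sequences $a_nz_{n-1}$, $a_nz_n$, $b_nz_n$ and $h_n(0)$ are square summable, so the following series converge. After integration by parts, the terms of $\langle f,\sH f\rangle$ that contain $h_n$ are
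\[
 \|h_n'\|^2+\mu_n^2\|h_n\|^2+2\Re\big(\bar z_{n-1}h_n(0)\big)\ge\mu_n|h_n(0)|^2-2|z_{n-1}||h_n(0)|\ge-|z_{n-1}|^2/\mu_n .
\]
With $2|z_{n-1}||z_n|\le\frac{r_n}{r_{n-1}}|z_{n-1}|^2+\frac{r_{n-1}}{r_n}|z_n|^2$ this gives
\begin{align*}
 \langle f,\sH f\rangle&\ge\sum_nd_n|z_n|^2-2\sum_na_n|z_{n-1}||z_n|\\
 &\ge-\sum_n\frac{a_nr_{n-1}(1-\cos\vartheta_n)+a_{n+1}r_{n+1}(1-\cos\vartheta_{n+1})}{r_n}\,|z_n|^2 .
\end{align*}
Since $1-\cos\vartheta_n\le\sin^2\vartheta_n$, we have
\[
 \frac{a_nr_{n-1}(1-\cos\vartheta_n)}{r_n}\le\frac1{a_nr_{n-1}r_n^3}\le\frac1{a_n\rho_n^2}\le\kappa_n .
\]
In the same way, the other term is at most $\kappa_{n+1}\le C\kappa_n$. This proves~\eqref{eq:lower}.
\end{proof}

\section{Applications}\label{sect:app}

\subsection{The polaron model}

We now turn to the model of~\cite[Sect.~5]{BL}. Let $\H_n^{(r)}=H^r(\R,L^2_{\mathrm{sym}}(\R^n))$ and $\H_n=\H_n^{(0)}$, with variables $x\in\R$ and $Y=(y_1,\dots,y_n)$. Let $\dH_0=\{0\}$, and for $n\geq1$ let $\dH_n=\H_{n-1}$ and $I_n=1$. The free operator is $L^0=-\partial_x^2+N$. The annihilation operator at the position of the particle,
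\[
 (Af)(x,y_1,\dots,y_{n-1})=\sqrt n\,f(x,y_1,\dots,y_{n-1},x),
\]
is bounded from $\H_n^{(1)}$ to $\H_{n-1}$, and $\|Af\|^2=\int\sum_j|f(y_j,Y)|^2\,dY$.

Let $\D_0=H^2(\R)$, with $\hL=L^0$ on $\D_0$. For $n\ge1$, let $\D_n$ be the space of those $f\in\H_n^{(1)}$ for which there is $Bf\in\H_{n-1}$ with
\[
 \hL f:=L^0f+A^*Bf\in\H_n .
\]
The distribution $A^*\varphi$ is a sum of single layers on the planes $x=y_j$. Hence $Bf$ is unique: it is $\sqrt n$ times the jump of $\partial_xf$ across $x=y_n$. Clearly $\langle\hL f,h\rangle-\langle f,\hL h\rangle=\langle Bf,Ah\rangle-\langle Af,Bh\rangle$.

For $\lambda<0$ set $G^0_\lambda=(\lambda-L^0)^{-1}A^*$ and $T^0_\lambda=AG_\lambda^0$. Then $\D_n=\H_n^{(2)}\oplus\rg G^0_\lambda$, and
\begin{equation}\label{eq:free}
 f=R(\lambda,L^0)(\lambda-\hL)f+G^0_\lambda Bf,\qquad Af=(G_\lambda^0)^*(\lambda-\hL)f+T^0_\lambda Bf .
\end{equation}
The resolvent $(\mu-\partial_x^2)^{-1}$ has the kernel $e^{-\sqrt\mu|x-y|}/2\sqrt\mu$. Estimating the $n$ layers separately gives, on $\dH_n$,
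\begin{equation}\label{eq:freebounds}
 \|G^0_\lambda\|\le\frac{\sqrt n}{2(n-\lambda)^{3/4}},\qquad\|T_\lambda^0\|\le\frac n{2(n-\lambda)^{1/2}},
\end{equation}
as in~\cite[Sects.~5.1, 5.2]{BL}.

We take $\Gamma_0=\alpha A+\beta B$ and $\Gamma_1=\gamma A+\delta B$. The coefficients are bounded measurable functions of $x$ that satisfy the relations in~\eqref{eq:params} pointwise. Then~\eqref{eq:green} holds, $\alpha\bar\beta$ is real, and
\begin{equation}\label{eq:B}
 B=\bar\gamma\Gamma_0-\bar\alpha\Gamma_1,\qquad A=\bar\beta\Gamma_1-\bar\delta\Gamma_0 .
\end{equation}
Formula~\eqref{eq:flux} uses only~\eqref{eq:green}, so $\HI$ is symmetric. The domain used in~\cite{BL} has the additional requirement $Bf\in D(N^{1/2})$. We denote the corresponding restriction of $\HI$ by $H^\circ$. The expression~\eqref{eq:formal} is the case $(\alpha,\beta,\gamma,\delta)=(c,1,1,0)$.

\subsection{Pointwise Robin conditions of either sign}

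In~\cite[Prop.~5.9]{BL}, position-dependent coefficients are treated under the assumption that $\alpha\bar\beta$ is negative and bounded away from zero. For essential self-adjointness no condition on the sign is needed.

\begin{prop}\label{prop:pointwise}
If $1/\beta\in L^\infty(\R)$, then $H^\circ$ is essentially self-adjoint. Its closure is the restriction of $\sH$ to
\[
 \{f\text{ admissible}: f,\ (N+1)^{-2}\hL f,\ \sH f\in\H\}.
\]
\end{prop}
\begin{proof}
Let $c=\alpha/\beta$, $M=\max(1,\|c\|_\infty)$ and $\omega_n=-\lambda_n=M^2(n+1)^2$. By~\eqref{eq:freebounds},
\[
 \|G^0_{\lambda_n}\|\le\frac1{n+1},\qquad\|T^0_{\lambda_n}\|\le\frac1{2M}.
\]
By~\eqref{eq:free}, the problem $(\lambda_n-\hL)f=h$, $\Gamma_0f=\varphi$ has a unique solution in $\D_n$ for all $h\in\H_n$ and $\varphi\in\dH_n$. It is determined by
\begin{equation}\label{eq:solve}
 Bf=(1+cT^0_{\lambda_n})^{-1}\big(\beta^{-1}\varphi-c\,(G^0_{\lambda_n})^*h\big).
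\end{equation}
Taking $\varphi=0$, we see that the symmetric operator $\lambda_n-L_n$ is surjective, hence self-adjoint, and that $\Gamma_1$ is $L_n$-bounded. Taking $h=0$, we see that $\Gamma_0$ is surjective, that $\|G_{\lambda_n}\|\le C/(n+1)$, and that $\|T_{\lambda_n}\|\le C$. So Assumption~\ref{asu} holds with $g_n=C/(n+1)$ and $a=0$. Since $\omega_ng_n=O(n)$, Theorem~\ref{thm:main}(ii) shows that $\Hmin$ is essentially self-adjoint with closure $\Hmax$.

It remains to check that $\Hmin\subset H^\circ$. For $f\in\E_1$, formula~\eqref{eq:solve} gives
\[
 \|Bf_n\|\le C\big(\|f_{n-1}\|+(n+1)^{-1}\|(\lambda_n-\hL)f_n\|\big).
\]
Since $N^2f$ and $\hL f$ are in $\H$, we have $Bf\in D(N)$.
\end{proof}

We do not treat variable coefficients for which $\beta$ comes arbitrarily close to zero.

\subsection{The full range of constant coefficients}

Let the coefficients now be constant. For the next two lemmas we assume that $\alpha\ne0$. By~\eqref{eq:B} we then have, on admissible sequences,
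\begin{equation}\label{eq:HB}
 \sH=\hL+\gamma/\alpha-\bar\alpha^{-1}B ,
\end{equation}
where $\gamma/\alpha$ is real. If $\beta\ne0$, set $c=\alpha/\beta$ and $h_Y=-\partial_x^2-c\sum_j\delta_{y_j}$ on $L^2(\R)$. If $\beta=0$, let $h_Y$ be the Laplacian with Dirichlet conditions at the points $y_j$.

\begin{lem}\label{lem:Robin}
$L_n$ is the restriction of $\int^\oplus(h_Y+n)\,dY$ to symmetric functions, and
\begin{equation}\label{eq:form}
 \langle\psi,L_n\psi\rangle=\|\partial_x\psi\|^2+n\|\psi\|^2-(\beta/\alpha)\|B\psi\|^2,\qquad\psi\in D(L_n).
\end{equation}
If $\alpha\bar\beta\le0$, then $L\ge0$, and the operators $N$, $(N+1)^{1/2}\partial_x$ and $B$ are $L$-bounded.
\end{lem}
\begin{proof}
Formula~\eqref{eq:form} follows from $\hL=L^0+A^*B$ and $A\psi=-(\beta/\alpha)B\psi$. If $\beta\ne0$, both operators are associated with the closed form $\|\partial_x\psi\|^2+n\|\psi\|^2-c\|A\psi\|^2$.

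Let $\beta=0$ and $\phi\in D(h_Y)$. On each component of $\R\setminus Y$, the real and imaginary parts of $\phi'$ have a zero or decay at infinity. So $|\phi'|^2\le2\|\phi'\|\|\phi''\|$ at the end points, with the norms taken over that component. The squared moduli of the jumps of $\phi'$ thus add up to at most $8\|\phi'\|\|h_Y\phi\|$. Hence every symmetric $\psi$ in the domain of the direct integral belongs to $D(L_n)$, and
\begin{equation}\label{eq:Dir}
 \|B\psi\|^2\le8\|\partial_x\psi\|\,\|(L_n-n)\psi\| .
\end{equation}
As $L_n$ is symmetric, the two operators coincide.

If $\alpha\bar\beta\le0$, then~\eqref{eq:form} gives $n\|\psi\|\le\|L_n\psi\|$ and $(n+1)\|\partial_x\psi\|^2\le\|(L_n+1)\psi\|^2$. The bound on $B$ follows from~\eqref{eq:form} if $\beta\ne0$, and from~\eqref{eq:Dir} if $\beta=0$.
\end{proof}

For $\alpha\neq0$ the homogeneous Robin condition can be turned into the IBC by shifting the field. This is a variant of the Gross transformation~\cite{Nel,GW}. Weyl operators were used for IBCs with fixed sources in~\cite{LSTT}.

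Let $\chi\in C_c^\infty(\R)$ be real, let $\sigma\in\{0,1\}$, and set
\[
 \xi_x(y)=\alpha^{-1}\chi(y-\sigma x),\qquad W=e^{a^*(\xi_x)-a(\xi_x)},\qquad\Pi=a^*(\partial_x\xi_x)-a(\partial_x\xi_x).
\]
Here $a$ and $a^*$ are the usual annihilation and creation operators, and $W$ is unitary on $\H$. With $\Pi'$ denoting the $x$-derivative of $\Pi$, define
\[
 P=a^*(\xi_x)+a(\xi_x)+\|\xi_x\|^2-2\Pi\partial_x-\Pi'-\Pi^2 .
\]
Let $\mathscr C$ be the space of finite sequences $\psi$ with $\psi_n\in D(L_n)$.

\begin{lem}\label{lem:Weyl}
Let $\psi\in\mathscr C$, and assume that $\chi((1-\sigma)x)=1$ for all $x$ in the support of $\psi$. Then $W\psi\in D(H^\circ)$, $BW\psi=WB\psi$, and
\[
 H^\circ W\psi=W(L+P+\gamma/\alpha)\psi .
\]
\end{lem}
\begin{proof}
For $r\in\{0,\pm1\}$ let $\K^r$ be the space of sequences whose norms in $\H_n^{(r)}$ decay faster than any power of $n$. Weyl operators preserve the domains of all powers of $N$, so $W$ is continuous on $\K^0$. Since $\langle\xi_x,\partial_x\xi_x\rangle$ is real, we have $\partial_xW=W(\partial_x+\Pi)$. Hence $W$ is also continuous on $\K^1$ and on $\K^{-1}=\K^0+\partial_x\K^0$. The canonical commutation relations give
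\[
 AW=W(A+\xi_x(x)),\qquad L^0W=W(L^0+P),\qquad A^*W=W(A^*+\overline{\xi_x(x)}).
\]
These identities hold on finite sequences of Schwartz functions. By continuity, the first two extend to $\K^1$ and the third to $\K^0$. As $\xi_x(x)=1/\alpha$ on the support of $\psi$, we obtain
\[
 L^0W\psi+A^*WB\psi=W(L+P+\bar\alpha^{-1}B)\psi\in\K^0 .
\]
So $(W\psi)_n\in\D_n$, $BW\psi=WB\psi\in\K^0$, and the right hand side equals $\hL W\psi$. Moreover $\Gamma_0W\psi=W(\Gamma_0\psi+\psi)=W\psi$, which is the IBC. The formula for $H^\circ W\psi$ now follows from~\eqref{eq:HB}.
\end{proof}

\begin{thm}\label{thm:polaron}
Let $\alpha,\beta,\gamma,\delta\in\C$ satisfy the relations in~\eqref{eq:params}.
\begin{enumerate}[(i)]
\item $H^\circ$ is essentially self-adjoint.
\item If $\alpha\bar\beta\le0$, then $\HI$ is self-adjoint and bounded below.
\item If $\alpha\bar\beta>0$, then neither $H^\circ$ nor $\HI$ is closed, and the spectrum of their common closure is $\R$.
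\end{enumerate}
\end{thm}

Parts (i) and (ii) are known for $\alpha=0$ and for $\alpha\bar\beta<0$, where $H^\circ$ itself is self-adjoint and bounded below~\cite[Props.~5.3, 5.6]{BL}. The new cases are $\alpha\bar\beta>0$ and $\beta=0$.

\begin{proof}
By the result just quoted we may assume that $\alpha\ne0$. By~\eqref{eq:free} and~\eqref{eq:HB}, the space $D(\HI)$ is complete in the norm $\|f\|+\|\hL f\|+\|Bf\|$, and this norm is equivalent to
\begin{equation}\label{eq:norm}
 \|f\|+\|\HI f\|+\|Bf\| .
\end{equation}

\emph{The case $\alpha\bar\beta\le0$.} Take $\sigma=1$ and $\chi(y)=\chi_0(y/R)$ with $\chi_0(0)=1$, so that $\|\partial_x\xi_x\|=O(R^{-1/2})$. We use Lemma~\ref{lem:Robin} and the bound $\|a^\#(\xi)\psi\|\le\|\xi\|\|(N+1)^{1/2}\psi\|$, where $a^\#$ is $a$ or $a^*$. The operator $2\Pi\partial_x+\Pi^2$ has $L$-bound $O(R^{-1/2})$. The other terms of $P$ are $N^{1/2}$-bounded, and hence infinitesimally $L$-bounded. Fix $R$ such that the $L$-bound of $P$ is less than one. By the Kato--Rellich theorem, $L+P$ is essentially self-adjoint on $\mathscr C$ and bounded below, and its graph norm is equivalent to that of $L$.

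By Lemma~\ref{lem:Weyl}, $H^\circ$ is then essentially self-adjoint on $W\mathscr C$ and bounded below. Since $B$ is $L$-bounded, the norm~\eqref{eq:norm} is equivalent to the graph norm on $W\mathscr C$. So the closure of $H^\circ$ is contained in the symmetric operator $\HI$, and the two are equal. This proves (ii), and (i) in this case.

\emph{The case $\alpha\bar\beta>0$.} Here $c>0$, and (i) is Proposition~\ref{prop:pointwise}. Fix $e\in\R$ and $\eps\in(0,1)$. We claim that for all large $n$ there is $\psi\in D(L_n)$, supported in $|x|\le\eps$, with
\begin{equation}\label{eq:quasi}
 \|\psi\|=1,\qquad\|(L_n-e)\psi\|\le\eps .
\end{equation}
The idea is to bind the particle to a small cluster of bosons, and to cancel the binding energy by the rest energy of further bosons placed elsewhere.

Let $p=\sqrt{n-e}$. For large $n$ there is an integer $l\le n/2$ with $\frac23\le p/(cl)\le\frac34$. Define $r\in(0,1/p]$ by $2p=cl(1+e^{-2pr})$. Let $Y^0\in\R^{2l}$ consist of $l$ points at $r$ and $l$ points at $-r$. Then $h_{Y^0}$ has the positive eigenfunction $e^{-p|x-r|}+e^{-p|x+r|}$, so $-p^2=e-n$ is its lowest eigenvalue, and it is simple.

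The map $y\mapsto\delta_y\in H^{-1}(\R)$ is continuous, so $h_{Y'}$ depends continuously on $Y'$ in the norm resolvent sense. For large $n$ there is thus an open neighbourhood $U\subset(-\eps/4,\eps/4)^{2l}$ of $Y^0$ on which the normalised positive ground state $\phi_{Y'}$ is continuous in $Y'$ and has an eigenvalue $-\tilde p^2$ with $|\tilde p^2-p^2|\le\eps/2$. On either side of $(-\eps/4,\eps/4)$, the function $\phi_{Y'}$ is a multiple of $e^{-\tilde p|x|}$. Its $H^1$-norm on $|x|>\eps/2$ is therefore at most $(1+\tilde p)e^{-\tilde p\eps/4}$, which tends to zero as $n\to\infty$.

Fix $\theta\in C_c^\infty(-\eps,\eps)$ with $\theta=1$ on $[-\eps/2,\eps/2]$. For large $n$ and $Y=(Y',Y'')\in U\times(1,2)^{n-2l}$, we have $\theta\phi_{Y'}\in D(h_Y)$ and
\[
 \|(h_Y+n-e)\theta\phi_{Y'}\|\le\eps\|\theta\phi_{Y'}\| .
\]
Define $\psi(x,Y)=\theta(x)\phi_{Y'}(x)$ for these $Y$ and their permutations, and $\psi=0$ otherwise. After normalisation, Lemma~\ref{lem:Robin} gives~\eqref{eq:quasi}.

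Now take $\sigma=0$ and $\chi$ with $\chi=1$ on $[-\eps,\eps]$ and $\|\chi\|^2\le3\eps$. Then $\xi=\chi/\alpha$ does not depend on $x$, and $P=a^*(\xi)+a(\xi)+\|\xi\|^2$. Multiplication by $e^{ik(y_1+\dots+y_n)}$ commutes with $L_n$. By the Riemann--Lebesgue lemma, we can use it with large $k$ to achieve $\|a(\xi)\psi\|\le\eps$ in addition to~\eqref{eq:quasi}. Then $\|a^*(\xi)\psi\|\le\eps+\|\xi\|$, and by Lemma~\ref{lem:Weyl} the unit vector $f=W\psi\in D(H^\circ)$ satisfies
\[
 \|(H^\circ-e-\gamma/\alpha)f\|\le3\eps+\|\xi\|+\|\xi\|^2=O(\sqrt\eps).
\]
As $e$ and $\eps$ are arbitrary, the spectrum of the closure is $\R$.

Finally, \eqref{eq:form} and~\eqref{eq:quasi} give $\|Bf\|^2=\|B\psi\|^2\ge c(n-e-1)$. For fixed $e$ and $\eps$ this tends to infinity with $n$, while the graph norm of $f$ stays bounded. By the open mapping theorem and the completeness of~\eqref{eq:norm}, $\HI$ is not closed. If $H^\circ$ were closed, it would be self-adjoint and equal to its symmetric extension $\HI$. So $H^\circ$ is not closed either.
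\end{proof}

In the attractive case, therefore, Assumption~\ref{asu} holds with $\omega_n\sim n^2$, but by Corollary~\ref{cor:BL} it holds with no bounded weight. In particular, Theorem~\ref{thm:main} is strictly more general than~\cite[Thm.~3.12]{BL}.

\end{document}
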